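\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[top=1in, bottom=1in, left=1in, right=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Smooth solutions need not flock]{Eulerian dynamics with short-range communication:\\ smooth solutions need not flock}
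\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Global smooth solutions of the Euler alignment system on the torus flock whenever the communication kernel is strictly positive. For short-range kernels this is known if the density stays above $c(1+t)^{-1/2}$. It has been an open question whether, in several dimensions, it is enough to start away from vacuum.

We show that it is not, for two classes of short-range kernels. In every dimension $n\geq3$ and for every $p>1/2$ we construct a smooth symmetric kernel and a global smooth solution which satisfies $\rho\geq c(1+t)^{-p}$ and does not align. Thus the exponent $1/2$ is sharp. In dimensions $n\geq 58$ we construct a Lipschitz convolution kernel, for which the forcing is the commutator $\phi*(\rho u)-(\phi*\rho)u$, and a global smooth non-vacuous solution with uniformly bounded velocity gradient which splits into flocks with different velocities.
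\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of main results}

\subsection{Flocking hydrodynamics}
We study the large-time behavior of the system
\begin{equation}\label{e:main}
\left\{
\begin{split}
\rho_t+\dv(\rho u)&=0,\\
u_t+u\cdot\nabla u&=\int_{\T^n}\phi(x,y)\big(u(y,t)-u(x,t)\big)\rho(y,t)\,dy,
\end{split}\right.
\qquad (x,t)\in\T^n\times[0,\infty),
\end{equation}
where $\T=\R/2\pi\Z$. It describes a large crowd of Cucker--Smale agents \cite{CS2007,HT2008}. The kernel is always continuous, and
\begin{equation}\label{e:kernel}
\phi(x,y)=\phi(y,x)\geq0,\qquad \phi(x,x)>0 .
\end{equation}
In particular, $\phi$ is bounded from below near the diagonal. We say that it has \emph{range} $r_0$ if it vanishes for $|x-y|\geq r_0$. A solution \emph{aligns} if
\[
\cV(t):=\iint|u(x,t)-u(y,t)|^2\rho(x,t)\rho(y,t)\,dx\,dy\to0\quad\text{as }t\to\infty .
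\]
For a convolution kernel $\phi(x-y)$ the forcing is the commutator $j-hu$, where $h=\phi*\rho$ and $j=\phi*(\rho u)$. Since $h_t+\dv j=0$, the quantity $e=\dv u+h$ then satisfies, wherever it is positive,
\begin{equation}\label{e:e}
(\partial_t+u\cdot\nabla)\log\frac e\rho=\frac{(\tr\nabla u)^2-\tr\big((\nabla u)^2\big)}{e},
\end{equation}
see \cite{HeT2017,Sh2021}. In one dimension the right-hand side is zero. Shvydkoy and Tadmor \cite{ST2017} used this conservation law to control the density for all time and to prove exponential convergence to a traveling wave, for bounded positive kernels and for singular ones.

\subsection{When smooth solutions must flock}
If $\inf\phi>0$, every global smooth solution aligns \cite{TT2014}, \cite[Lemma 1.2]{ST2017}. A central question of the theory is whether alignment can emerge from short-range communication alone. Some assumption is needed, since groups separated by vacuum may travel on closed geodesics and never meet. Such configurations are called \emph{locked states}, see \cite{DS2021,Sh2023}. The natural way to exclude them in hydrodynamics is to require $\rho_0>0$. A smooth solution then has positive density at all times, so that the crowd is always connected. The following quantitative criterion is due to Shvydkoy and Tadmor \cite[Theorem 1.1]{ST2020}. They state it for singular kernels, so we include the short proof.

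\begin{lemma}[Thick solutions must flock]\label{l:ST}
Let $(\rho,u)$ be a global smooth solution of \eqref{e:main}, \eqref{e:kernel}, and let $\rho_-(t)=\min\rho(\cdot,t)$. If $\int_0^\infty\rho_-^2\,dt=\infty$, and in particular if $\rho\gtrsim(1+t)^{-1/2}$, then the solution aligns.
\end{lemma}

\begin{proof}
Up to a positive factor, $-\dot\cV$ equals $\mathcal D=\iint\phi|u(x)-u(y)|^2\rho(x)\rho(y)$. Divide $\T^n$ into cubes so small that $\phi\geq c$ between equal or adjacent cubes. Each cube has mass $\gtrsim\rho_-$. Hence the fluctuation energy inside a cube is $\lesssim\mathcal D/\rho_-$, and the mean velocities of adjacent cubes differ by $\lesssim\mathcal D^{1/2}/\rho_-$. It follows that $\dot\cV\leq-c\rho_-^2\cV$.
\end{proof}

In one dimension no lower bound is needed \cite{DS2021}. In higher dimensions the available results assume a large coupling strength \cite{MPT2019}, or a lower bound for all time on the density or on its local averages \cite{ST2020,Ta2021,Sh2022}. Whether such bounds follow from $\rho_0>0$ has remained open, and \cite{ST2020} introduces topological kernels in order to weaken the bound required. Tadmor \cite[Section 3]{Ta2021} raised the question of a spectral gap estimate which would replace $t^{-1/2}$ by $t^{-1}$ in Lemma \ref{l:ST}.

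\subsection{Statement of main results}
We prove that smooth non-vacuous solutions need not flock. We begin with general symmetric kernels, for which the exponent in Lemma \ref{l:ST} turns out to be optimal.

\begin{theorem}[Smooth symmetric kernels]\label{t:sym}
Let $n\geq3$, $r_0>0$ and $p>1/2$. There exist a kernel $\phi\in C^\infty(\T^n\times\T^n)$ of range $r_0$ satisfying \eqref{e:kernel}, and a global $C^\infty$ solution of \eqref{e:main}, such that
\[
\rho(x,t)\geq\frac{c}{(1+t)^p}\quad\text{and}\quad\cV(t)\geq c\qquad\text{for all }x\in\T^n,\ t\geq0,
\]
with some $c>0$.
\end{theorem}

Next we turn to convolution kernels. These are much more rigid. The velocity relaxes towards $j/h$, and the flow of this field preserves the measure $h\,dx$. So the crowd cannot be steered into separate flocks as in Theorem \ref{t:sym}. We have to use the inertial term on the right of \eqref{e:e}, which is precisely the term that is absent in one dimension.

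\begin{theorem}[Convolution kernels]\label{t:conv}
Let $n\geq58$ and $r_0>0$. There exist an even Lipschitz function $\phi\geq0$ supported in $\{|x|<r_0\}$, with $\phi(0)>0$, and data $\rho_0,u_0\in C^\infty(\T^n)$, with $\rho_0>0$, for which \eqref{e:main} with kernel $\phi(x-y)$ has a global smooth solution satisfying
\[
|\nabla u(\cdot,t)|_\infty\leq C,\qquad \phi*\rho\geq c,\qquad \cV(t)\geq c\qquad\text{for all }t\geq0 .
\]
Its density decays exponentially in time on a fixed nonempty open set.
\end{theorem}

\begin{remark}[What remains open]
Our kernels are bounded and independent of time, and they are built for the purpose. They are not radial, and the radius on which they are bounded below is a small fraction of their range. The theorems do not decide the case of radial kernels, the case of singular kernels, or the case $n=2$. The dimension $58$ comes from the method. The proof of Theorem \ref{t:conv} uses in an essential way that $\phi$ vanishes only to first order on part of its zero set.
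\end{remark}

\begin{remark}[Sources of the method]
Kernels of finite rank, as in Section \ref{s:sym}, occur among the models of \cite{Sh2022}. Section \ref{s:conv} borrows two physical mechanisms: confinement by an oscillating saddle, as in the Paul trap \cite{Pa1990}, and the compressible drift of inertial particles in an incompressible flow \cite{Ma1987}. The use of volume expansion to capture almost every trajectory is in the spirit of \cite{Ra2001}. The final shooting argument is that of Wa\.zewski \cite{Wa1947}.
\end{remark}

Two general facts will be used in both proofs. First, the Lagrangian form of \eqref{e:main} with a Lipschitz kernel is a locally Lipschitz ODE in the space of continuous functions. Its solution is global and unique, depends continuously on the data, and obeys the maximum principle for $u$. If $\phi$ is smooth, or is a Lipschitz convolution kernel, smooth data give a solution of \eqref{e:main} which stays smooth as long as $\nabla u$ is bounded, cf.\ \cite{TT2014,Sh2021}. Indeed, integration against $\phi$ maps $C^m$ to $C^{m+1}$, so each higher norm of $(\rho,u)$ in $C^m\times C^{m+1}$ obeys a linear differential inequality.

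Second, \emph{the range may be ignored}. Let $0\leq\chi\in C_c^\infty(\R^n)$ be even, with $\chi(0)>0$ and $\sum_{m\in\Z^n}\chi(\cdot+2\pi m)=1$. If $(\rho,u)$ solves \eqref{e:main} and $M$ is a large integer, then $\big(\rho(Mx,t),M^{-1}u(Mx,t)\big)$ solves it with the kernel $M^n\chi(M(x-y))\phi(Mx,My)$, which has range $O(1/M)$. The period of the torus can be changed by the same scaling, and variables on which nothing depends can be added. So it suffices to treat $n=3$ and $n=58$, with kernels of any range.

A dot denotes the time derivative, taken along particle paths for functions of $(x,t)$.

\section{Failure of flocking with smooth symmetric kernels}\label{s:sym}

Six flocks will slide in tubes through a seventh flock at rest. The resting flock leaks slowly into the tubes. The leak keeps the density above $t^{-p}$, and the thin fluid it supplies is the only link between the flocks.

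\subsection{The kernel and the reduced system}
Fix $\beta\in(\frac12,1)$ with $\frac1{1+\beta}<p$. On a three-dimensional torus of large period choose six closed lines, directed along $\pm e_1,\pm e_2,\pm e_3$, whose tubes of radius $6$ are embedded and disjoint. Let $r$ be the distance to the lines, and in each tube let $v$ be the direction of its line. Let $A_1,\dots,A_6$ be the components of $\{r<3\}$, and let $A_0=\{r>3\}$. We fix five smooth non-negative functions of $r$.
\begin{itemize}
\item $f$ is positive exactly on $(1,5)$ and equals $1$ on $[2,4]$. It equals $z^2e^{-1/z}$ when $z=\min\{r-1,5-r\}$ is small and positive.
\item $g\leq1$ is positive for $r\neq3$. It equals $e^{-1/|r-3|}$ near $3$, and $1$ for $|r-3|\geq\frac12$.
\item $\vartheta=0$ on $[2,4]$, and $\vartheta=1$ outside $(\frac32,\frac92)$.
\item $\chi$ is supported in $(0,1)\cup(5,6)$, and $\int_{A_i}\chi\,dx=1$ for $i=0,\dots,6$.
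\item $\sigma$ is supported in $[1,2)$ and equals $T^{-\beta}$ for $r>1$ near $1$, where $T(r)=\int_r^3dr'/f(r')$.
\end{itemize}
The coordinate $T$ maps $(1,5)$ onto $\R$, and
\begin{equation}\label{e:omega}
f\approx\omega(T):=\frac1{(2+|T|)\log^2(2+|T|)},\qquad |\partial_T\sigma|+\sigma^2\lesssim f .
\end{equation}
Let a star denote evaluation at $x_*$, and write $x\sim x_*$ if both points lie in the same $A_i$. We set
\[
\phi(x,x_*)=\mathbf 1_{x\sim x_*}\,(g\chi_*+\chi g_*+\vartheta\vartheta_*)+ff_*+fg\sigma_*(1-\nabla r\cdot v_*)+\sigma f_*g_*\big(1-v\cdot(\nabla r)_*\big).
\]
This kernel is smooth and satisfies \eqref{e:kernel}.

We look for solutions with the same profiles in all six tubes,
\[
\rho=\rho(r,t),\qquad u=U(r,t)\,v+w(r,t)\nabla r,
\]
where $\rho=1$ and $w=0$ for $r\notin(1,5)$, and $U=0$ for $r\geq5$. Write $\av F=\int F\rho\,dx$ and $\av F_i=\int_{A_i}F\rho\,dx$. On a level set of $r$ the vectors $v$, $\nabla r$ and the matrix $v\otimes\nabla r$ have mean zero, while $v\otimes v$ and $\nabla r\otimes\nabla r$ have mean $\frac13I$. Also, $\nabla r$ has mean zero in each single tube. Hence the forcing has the same form as $u$, and the ansatz is preserved. In $A_i$ we find
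\begin{equation}\label{e:w}
\dot w=-hw-\nu fg,\qquad \nu(t):=\tfrac13\av{\sigma U},
\end{equation}
\[
h=g+\chi\av g_i+\vartheta\av\vartheta_i+h_1,\qquad h_1=f\av f+fg\av\sigma+\sigma\av{fg}.
\]
In $A_1$ we also have
\begin{equation}\label{e:U}
\dot U=\int_{A_1}(g\chi_*+\chi g_*+\vartheta\vartheta_*)(U_*-U)\rho_*\,dx_*-h_1U-\tfrac13\sigma\av{fgw}.
\end{equation}

Let $\tau_0$ be large. We take for $\rho_0$ the push-forward of Lebesgue measure under the time $\tau_0$ flow of $-f\nabla r$. It is smooth and positive. We take $0\leq U_0\leq 1$ with $U_0=1$ for $r\leq3$ and $U_0=0$ for $r\geq4$, and we take $w_0=-\nu(0)f$. Since $\nu(0)\to0$ as $\tau_0\to\infty$, we have $|u|\leq2$. The total mass does not depend on $\tau_0$, so $h$, $|h_r|$, $|f_r|$, $|f_{rr}|$ are bounded by a constant $C_0\geq1$ independent of $\tau_0$.

Label the particles in $1<r<5$ by $T_0=T|_{t=0}-\tau_0$, and set
\[
V=\dot T=-\frac wf,\qquad K=\frac{\partial T}{\partial T_0},\qquad \tau(t)=\tau_0+\int_0^t\nu\,dt',\qquad s(t)=\frac{\av U_1}{\av 1_1}.
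\]
Initially $V=\nu>0$, $K=1$ and $s=1$. With $C_1=e^{20C_0}$, we work on the maximal time interval on which the solution is smooth and
\begin{equation}\label{e:boot1}
\nu>0,\qquad C_1^{-1}\leq V/\nu\leq C_1,\qquad C_1^{-1}\leq K\leq C_1,\qquad s\geq\tfrac12 .
\end{equation}
Implicit constants below may depend on $C_1$ but not on $\tau_0$.

\subsection{Bounds on the density and on the drift}

\begin{lemma}\label{l:mom}
We have $\rho\gtrsim\omega(\tau)$ everywhere and $\rho\lesssim\omega(\tau)$ for $2\leq r\leq4$. Moreover, $\av f\lesssim\omega(\tau)$ and $\av\sigma\approx\tau^{-\beta}$.
\end{lemma}

\begin{proof}
By \eqref{e:boot1}, $T-T_0\approx\tau$ and $dT\approx dT_0$. The mass element is $\approx\omega(T_0)\,dT_0$, so $\rho\approx\omega(T_0)/\omega(T)$ for $1<r<5$. This gives both bounds on $\rho$. In $\av f\approx\int\omega(T_0)\omega(T)\,dT_0$ one of the two factors is always $\lesssim\omega(\tau)$, and the other is integrable. In $\av\sigma\approx\int\omega(T_0)\sigma\,dT_0$ the labels $|T_0|\leq1$ contribute $\approx\tau^{-\beta}$. The region $|T|\geq c\tau$ contributes $\lesssim\tau^{-\beta}$. For small $c$ the rest contributes $\lesssim\omega(\tau)\tau^{1-\beta}\leq\tau^{-\beta}$.
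\end{proof}

Put $\e=\e(t)=\tau^{\beta-1}$. This is small, and $\tau^{-\beta}\leq\e$.

\begin{lemma}\label{l:nu}
We have $\nu\approx\tau^{-\beta}$ and $|s-1|\lesssim1/\log\tau_0$. Furthermore,
\begin{equation}\label{e:slow}
\nu(t')=\nu(t)(1+O(\e))\qquad\text{whenever }|t'-t|\lesssim1/\nu(t).
\end{equation}
\end{lemma}

\begin{proof}
Since $\nu\leq\av\sigma$, mass enters $A_1$ at a rate $O(\tau^{-\beta}\omega(\tau))$. The last two terms of \eqref{e:U} have the same size in $L^1(\rho\,dx)$, and the first term conserves momentum. Thus
\begin{equation}\label{e:sdot}
|\dot s|\lesssim\tau^{-\beta}\omega(\tau).
\end{equation}
Let $E=\av{(U-s)^2}_1$, so that $E(0)=0$. Since $\av\chi_1=1$ and $1-g\leq f$,
\[
\iint_{A_1\times A_1}g\chi_*(U-U_*)^2\rho\rho_*\geq\big\langle g\,(U-\av{\chi U}_1)^2\big\rangle_1\geq E-C\av f .
\]
Hence $\dot E\leq-E+C/\tau$, and so $E\lesssim1/\tau$. By \eqref{e:omega}, $\av{\sigma^2}\lesssim1/\tau$ as well. The Cauchy--Schwarz inequality now gives
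\[
\nu=\tfrac13s\av\sigma+O(1/\tau)=\tfrac13s\av\sigma(1+O(\e))\approx\tau^{-\beta}.
\]
Therefore \eqref{e:sdot} integrates to $|s-1|\lesssim\int_{\tau_0}^\infty\omega\lesssim1/\log\tau_0$. Finally, $|\frac d{dt}\av\sigma|=|\av{V\partial_T\sigma}|\lesssim\nu\av f\lesssim\e\nu^2$. Together with \eqref{e:sdot} this proves \eqref{e:slow}.
\end{proof}

\subsection{Completing the proof of Theorem \ref{t:sym}}
We improve the bounds on $V$ and $K$. The delicate place is $r=3$, where the friction $h$ almost vanishes and the particles pass by inertia. Let $P=\partial_TV$, so that $\dot K=PK$ and $P|_{t=0}=0$. From \eqref{e:w},
\begin{align}
\dot V&=-hV+\nu g+f_rV^2,\label{e:V}\\
\dot P+P^2+(h-2f_rV)P&=f\,(h_rV-\nu g_r-f_{rr}V^2).\label{e:P}
\end{align}
Each particle moves monotonically inward.

\emph{Outside $2\leq r\leq4$} we have $g=1$ and $1\leq h\leq C_0$. By \eqref{e:V} and \eqref{e:slow}, a particle which starts with $V=(1+O(\e))\nu$ keeps $\nu/(2C_0)\leq V\leq2\nu$. The right-hand side of \eqref{e:P} is at most $2C_0fV=2C_0|\dot r|$ in absolute value, so $\frac d{dt}|P|\leq-\frac12|P|+2C_0|\dot r|$ while $P$ is small. A particle which starts with $P=O(\nu)$ thus keeps this bound, and this region contributes at most $17C_0$ to $\int|P|\,dt$.

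\emph{Inside $2\leq r\leq4$} we have $f=1$ and $h=g(1+\av\sigma)+\av f$, and a particle spends time $\lesssim1/\nu$ there. Let $\bar\nu$ be the value of $\nu$ when it enters, or at $t=0$ if it starts inside. By Lemmas \ref{l:mom} and \ref{l:nu},
\[
\dot V=-g\,(V-\bar\nu)+O(g\e\nu+\e\nu^2),\qquad
\dot P+P^2+hP=g_r\big((1+\av\sigma)V-\nu\big).
\]
An entering particle first spends time $\gtrsim1/\nu$ in $\frac72\leq r\leq4$, where $g=1$. There $V-\bar\nu$ and $P$ relax to $O(\e\nu)$. For a particle starting inside they vanish initially. From then on the first equation keeps $|V-\bar\nu|\lesssim\e\nu$, and the second gives
\[
\tfrac d{dt}|P|\leq-g|P|+P^2+C\e\nu|g_r| .
\]
Let $\delta=(1-\beta)/2$. Since $|g_r|\lesssim g^{1-\delta}$, H\"older's inequality over the time of passage yields
\[
\int^t e^{-\int_{t'}^tg}\,|g_r|\,dt'\lesssim\Big(\int^te^{-\int_{t'}^tg}\,g\,dt'\Big)^{1-\delta}\nu^{-\delta}\leq\nu^{-\delta}.
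\]
Now $\e\nu^{-\delta}\to0$ as $\tau_0\to\infty$. So the term $P^2$ is absorbed and $|P|\lesssim\e\nu^{1-\delta}\ll\nu$. This region contributes $o(1)$ to $\int|P|\,dt$, and the particle leaves it with $V=(1+O(\e))\nu$ and $P=O(\nu)$.

Altogether, for large $\tau_0$, we get $1/(3C_0)\leq V/\nu\leq3$ and $|\log K|\leq18C_0$. With Lemma \ref{l:nu} this improves all of \eqref{e:boot1}. The derivative $w_r=P-f_rV$ is bounded, and $U_r$ solves a linear transport equation with bounded coefficients. So the solution is smooth for all time.

From $\dot\tau\approx\tau^{-\beta}$ we get $\tau\leq C(1+t)^{1/(1+\beta)}$, and Lemma \ref{l:mom} gives $\rho\geq c(1+t)^{-p}$. Finally, $u=0$ and $\rho=1$ for $r\geq5$, while $s\geq\frac12$. Hence $\cV(t)\geq c$. \qed

\section{Failure of flocking with convolution kernels}\label{s:conv}

We start from a locked state carried by closed lines in $\T^{19}$. The density on the lines is modulated, so that as they move they emit weak oscillating waves. On average, the waves push the surrounding fluid towards the lines and trap it there. The remaining $39$ variables are labels. The velocity has no components along them, and they serve to keep different waves apart.

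\subsection{Geometry and symmetries}
Indices $i,j,k,l,m$ run over $\Z_{19}$. A point of $\T^{58}$ is written $(x,z,\theta)$, where $x,\theta\in\T^{19}$ and $z=(z_*,(z_i))\in\T^{20}$. All circles and tori carry their probability Haar measures. For $l\neq i$ let $p_{il}=\pi/2$ if $l-i$ is a square modulo $19$, and $p_{il}=0$ otherwise. Set
\[
L_i=\{x\in\T^{19}:\ x_l\equiv p_{il}\ (\mathrm{mod}\ \pi)\text{ for all }l\neq i\},\qquad
v(x)=e_i\prod_{l\neq i}\cos(x_l-p_{il})\ \text{ on }L_i .
\]
Thus $L_i$ consists of $2^{18}$ circles, half with velocity $e_i$ and half with velocity $-e_i$. We write
\[
L=\bigcup_iL_i,\quad d(x)=\dist(x,L),\quad \Pi_k=L+\R e_k,\quad Z_{ik}=L_i-L_k=Z_{ki},\quad Z=\bigcup_{i,k}Z_{ik},
\]
and $S_{ik}=\{l\neq i,k:\ p_{il}\neq p_{kl}\}$. Near a circle of $L_i$ we denote by $y\in\R^{18}$ the normal coordinate, and by $\perp$ the normal part of a vector. Let $\eta=1/10$. The sets above are unions of coordinate subtori through points of $\frac\pi2\Z^{19}$, so disjoint ones are at distance at least $\pi/2>4\eta$.

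Let $\gamma_i$ be the involution of $\T^{58}$ given by
\[
x_l\mapsto2p_{il}-x_l\ \ (l\neq i),\qquad z_i\mapsto-z_i,\qquad\theta_i\mapsto\theta_i+\pi,
\]
with all other coordinates fixed. In the $x$ variables it fixes $L_i$ and acts near it by $y\mapsto-y$. These maps commute and generate a group $\Gamma\cong\Z_2^{19}$.

\begin{lemma}\label{l:geo}
\textup{(a)} For $i\neq k$ we have $|S_{ik}|=9$. The sets $Z_{ik}$ belonging to different pairs $\{i,k\}$, $i\ne k$, are disjoint from each other and from every $Z_{jj}$.

\textup{(b)} If $k\neq l$ and $x$ is within distance $b\leq\eta$ of both $\Pi_k$ and $\Pi_l$, then $d(x)\leq2b$.

\textup{(c)} The group $\Gamma$ preserves each $L_k$ and the field $v$. It acts transitively on the circles of $L_k$, with stabilizer $\{1,\gamma_k\}$.
\end{lemma}

\begin{proof}
(a) Let $\chi$ be the quadratic character modulo $19$. Then $l\in S_{ik}$ if and only if $\chi((l-i)(l-k))=-1$. The $17$ nonzero values of this character sum to $-1$, so $|S_{ik}|=9$. This separates $Z_{ik}$ from $Z_{jj}$. Any $l\in S_{km}\setminus\{i\}$ separates $Z_{ik}$ from $Z_{im}$. If $Z_{ik}$ met $Z_{jm}$ with four distinct indices, we would have $\sum_l\chi((l-i)(l-k)(l-j)(l-m))=15$. But Weil's bound for a square-free quartic \cite[Theorem 5.41]{LN1997} shows that this sum is at most $3\sqrt{19}<15$.

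(b) Let $x$ be near $L_i+\R e_k$ and $L_j+\R e_l$. If $i\neq j$, then $S_{ij}\subset\{k,l\}$, which is false. If $i=j$, each normal coordinate of $L_i$ is controlled by one of the two distances.

(c) For $i\neq k$ the map $\gamma_i$ moves a circle of $L_k$ by $\pi$ in the nine coordinates $S_{ik}$, and it reverses $e_k$. So it preserves $v$. For the rest we may take $k=0$. We must show that the matrix $(\mathbf 1_{l\in S_{i0}})_{i,l\neq0}$ is invertible over $\Z_2$. Its entry is $1$ exactly when $\chi(1-i/l)=-1$, that is, when $i/l=2^a$ with $a\in\{1,3,6,9,10,14,15,16,17\}$. So it is a circulant of order $18$, and $X^{18}-1=(X^9-1)^2$ over $\Z_2$. Modulo $X^9-1$ its symbol is $1+X^3+X^5+X^7+X^8$. Modulo the irreducible factors $X+1$, $X^2+X+1$, $X^6+X^3+1$ this equals $1$, $X$, $1+X+X^2+X^3+X^4$ respectively. None of these is zero.
\end{proof}

On one circle of each $L_i$ put $q^2=|y|^2+(\sum_ly_l)^2$. By (c), $q$ extends to a $\Gamma$-invariant function near $L$, and $d\leq q\leq5d$. Let $R=1/100$. We write $\{q\geq R\}$ for the entire complement of the tubes $\{q<R\}$. The next lemma provides the mean force which the waves will have to produce.

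\begin{lemma}\label{l:F}
There is $a\in(0,R/100)$ such that for every small $b>0$ there is a smooth field $F$ on $\T^{19}$, with components $F_k=\partial_k(P_k^{\rm out}+P_k^{\rm in})$, with the following properties.
\begin{itemize}
\item[(a)] $\dv F>0$ on $\{q\geq R\}$.
\item[(b)] $F\cdot\nabla q\leq0$ on $\{0<q\leq2R\}$, with strict inequality where $d\geq b$.
\item[(c)] $P_k^{\rm out}$ vanishes within distance $10a$ of $\Pi_k$. The function $P_k^{\rm in}$ is supported in $\{q\leq R\}\setminus\Pi_k$, vanishes in the tubes around $L_k$, and does not depend on $x_i$ in the tubes around $L_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Solve $\Delta G=1$ in $\{q>3R\}$ with zero boundary values, and put $G=9R^2-q^2$ in the tubes. By Hopf's lemma $y\cdot\nabla G<0$ on both sides of the interface. Smoothing near the interface, we obtain a smooth $G$ with $\Delta G>0$ at all critical points outside $L$. We can also arrange that
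\begin{equation}\label{e:trans}
\sum_{m\neq k}(\partial_mG)^2>0\quad\text{on }\Pi_k\setminus L,\quad\text{for every }k.
\end{equation}
On a neighborhood of $\{q\leq2R\}$ this holds already, because at $y=te_k$ we have $\partial_mq^2=\pm2t$ for every other normal direction $m$. Elsewhere it is achieved by a $C^2$-small generic perturbation, since $\Pi_k\setminus L$ is a surface and we are avoiding $18$ equations.

Let $0\leq\beta_k\leq1$ be a smooth function of $\dist(x,\Pi_k)$ which is $0$ up to distance $10a$ and $1$ beyond $20a$. It does not depend on $x_k$. Put $P_k^{\rm out}=\beta_ke^{MG}$. The corresponding field has divergence
\[
Me^{MG}\sum_k\beta_k\big(\partial_k^2G+M(\partial_kG)^2\big).
\]
Take $a$ small. By Lemma \ref{l:geo}(b) and \eqref{e:trans}, the sum $\sum\beta_k(\partial_kG)^2$ then vanishes on $\{q\geq R\}$ only at critical points of $G$ at which all $\beta_k=1$. So (a) holds for large $M$. On $\{q\leq2R\}$ the product of this field with $\nabla q^2$ is $-Me^{MG}\sum\beta_k(\partial_kq^2)^2$, which is negative for $q\geq R$.

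In the tubes around $L_i$, $i\neq k$, put $P_k^{\rm in}=\tilde\beta_k\,f(q^2)$. Here $f$ is smooth, $f'<0$ on $[0,R^2)$ and $f=0$ beyond, and $\tilde\beta_k$ is a cutoff like $\beta_k$ at a scale much smaller than $b$. This adds $f'\sum\tilde\beta_k(\partial_kq^2)^2$ to $F\cdot\nabla q^2$. By \eqref{e:trans} we obtain (b).
\end{proof}

\subsection{The kernel}
We fix $a$ from Lemma \ref{l:F} and define
\[
c_{ik}=\Big(1-\frac{\dist(x,Z_{ik})}\eta\Big)_+,\qquad
\Theta_i=\Big(1-\frac{\dist(x,Z_{ii})^2}{a^2}\Big)_+^2\,\sgn\prod_{l\neq i}\cos x_l,
\]
\[
\phi_0(x)=\prod_i(1+\Theta_i)-\sum_{\{i,k\},\,i\neq k}c_{ik}.
\]
By Lemma \ref{l:geo}(a), $\phi_0\geq0$. It is Lipschitz, even in each variable and positive outside $Z$, and $\phi_0\geq1$ for $|x|\leq\eta$. Near $Z_{ik}$, $i\neq k$, it equals $\dist(x,Z_{ik})/\eta$. Moreover,
\begin{equation}\label{e:locked}
\phi_0(x-x')=0\qquad\text{if }x,x'\in L\text{ and }v(x)\neq v(x').
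\end{equation}
Let $\mu_0$ be the sum of the Haar measures of the circles of $L$, times that of the labels. With a large constant $\kappa$ put $h_0=\kappa\phi_0*\mu_0$ and $j_0=\kappa\phi_0*(v\mu_0)$.

\begin{lemma}\label{l:base}
We have $h_0\geq c\kappa$, and $h_0$ does not depend on $x_i$ within distance $\eta$ of $L_i$. The $k$-th component of $j_0$ is $C^1$ and is supported within distance $2a$ of $L_k$.
\end{lemma}

\begin{proof}
The contribution of $L_k$ to $h_0(x)$ is a sum of averages of $\phi_0$ over lines in direction $e_k$. It vanishes only if these lines lie in $Z$, which forces $x\in\Pi_k$. For $x\notin L$ this happens for at most one $k$. For $x\in L$ the circle through $x$ contributes. So $h_0>0$. For $x$ near $L_i$ the circles of $L_k$, $k\neq i$, act through $1-c_{ik}$, which does not depend on $x_i$. Nor does the contribution of $L_i$ itself.

In the $k$-th component of $j_0$ the $\pi$-periodic terms $1$ and $c_{im}$ cancel between oppositely directed circles. A term $\Theta_i$ with $i\neq k$ has mean zero in $x_k$. What is left is $\Theta_k$ and products of at least two $\Theta$'s. All of these are supported within distance $2a$ of $Z_{kk}$.
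\end{proof}

The full kernel and the limiting density will be
\begin{equation}\label{e:full}
\phi=\kappa\phi_0+\delta\phi_1,\qquad\mu(t)=\big(1+\varpi(x-tv,z,\theta)\big)\mu_0 .
\end{equation}
The pair $(\phi_1,\varpi)$ is a finite sum of \emph{waves}. Each wave consists of a term of $\phi_1$ and a term of $\varpi$, and has its own integer frequency $\omega>0$. Fix smooth non-negative bumps in $\theta$: an even one, $K$, and a finite family of bumps $\alpha$. We choose them so that the functions $\tilde\alpha=K*\alpha$ have no common zero and have supports of diameter less than $1$. There are two kinds of waves.

\smallskip\noindent
\emph{Drift waves.} Take circles $\Lambda\subset L_k$ and $\Lambda'\subset L_l$, $k\neq l$, with velocities $v,v'$. Take a real even $\psi\in C_c^\infty(\T^{19}\setminus Z)$. Let $\ell\cdot z=\omega z_*+\sum_mz_m$ and $\Phi=\omega(v+v')\cdot x+\ell\cdot z$. The kernel term is $2\psi(x)K(\theta)\cos\Phi$. The modulation is $\alpha\cos\Phi$ on $\Lambda$ and $\alpha\sin\Phi$ on $\Lambda'$. Convolving the kernel term with the moving modulation, and with $v$ times it, we obtain the fields
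\begin{equation}\label{e:drift}
H=\tilde\alpha\,(A\cos\Psi+B\sin\Psi),\qquad J=\tilde\alpha\,(Av\cos\Psi+Bv'\sin\Psi),\qquad\Psi=\Phi-\omega t .
\end{equation}
Here $A(x)$ and $B(x)$ are the averages of $\psi(x-\cdot)$ over $\Lambda$ and $\Lambda'$. They vanish near $L$, and $v\cdot\nabla A=v'\cdot\nabla B=0$.

\smallskip\noindent
\emph{Trap waves for $L_i$.} Split the $18$ indices $k\neq i$ into pairs $\{k,\bar k\}$. Take $\omega\in4\Z$ and $\ell\cdot z=\omega z_*+\sum_{m\neq i}z_m$. Use bumps $K,\alpha$ as above in the variables $\theta_m$, $m\neq i$, only. Let $\chi_{ik}$ be a smooth function of $\dist(x,Z_{ik})$ which is $1$ near $Z_{ik}$ and $0$ beyond distance $\eta$. The kernel term and the modulation are
\[
K(\theta)\cos(\ell\cdot z)\sum_{k\neq i}\chi_{ik}(x)\sin(4x_{\bar k})\sin(\omega x_k),
\qquad\alpha(\theta)\sin(\omega v\cdot x+\ell\cdot z)\ \text{ on }L\setminus L_i .
\]
By Lemma \ref{l:geo}(a) the resulting fields vanish within distance $\eta$ of $L_j$, $j\neq i$. Within distance $\eta$ of $L_i$ they do not depend on $x_i$. Close to $L_i$, a circle with velocity $\pm e_k$ contributes $\mp\frac14\tilde\alpha\sin(4y_{\bar k})\cos(\pm\omega y_k-\omega t+\ell\cdot z)$ to $H$. Summing over the circles, we find
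\begin{equation}\label{e:trap}
J=-2^{18}\tilde\alpha\cos(\omega t-\ell\cdot z)\big(\mathsf My+O(d^3)\big),\qquad H=O(d^2),\qquad(\mathsf My)_k=y_{\bar k}.
\end{equation}
Note that $\mathsf M^2=I$.

\smallskip
Together with a wave we always include its images under $\Gamma$. The group acts on modulations by composition and on kernel terms through its linear parts. A trap wave for $L_i$ is invariant under $\gamma_i$, and we include each of its images once. Different waves and different images have different vectors $\ell$, all with positive first entry. By orthogonality in $z$, each kernel term therefore sees only its own modulation. Thus
\begin{equation}\label{e:ideal}
\phi*\mu(t)=h_0+\delta H,\qquad\phi*(v\mu(t))=j_0+\delta J,
\end{equation}
where from now on $H,J$ are the sums of the fields above and of their images. Since $\Gamma$ shifts $\theta$ by multiples of $\pi$, \emph{at each $\theta$ at most one image of a given wave is present}.

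We may multiply modulations and kernel terms by arbitrary constants. So we can keep $|\varpi|\leq\frac12$ and give each field any amplitude. The function $\phi_1$ is smooth and even, vanishes on $Z$, and satisfies $|\phi_1|\leq C\phi_0$. Hence $\phi\geq\kappa\phi_0/2$ for small $\delta$, and \eqref{e:locked} holds for $\phi$.

\begin{lemma}\label{l:prod}
The field $F$ of Lemma \ref{l:F} is a $C^1$ limit of finite sums $\tilde F=\sum AB\,(v-v')$. Each term comes from data $\Lambda,\Lambda',\psi$ as above, whose fields \eqref{e:drift} do not depend on $x_i$ within distance $3a$ of $L_i$, for every $i$.
\end{lemma}

\begin{proof}
By a partition of unity we split $P_k^{\rm out}$ into pieces supported in small boxes. By Lemma \ref{l:geo}(b), for the box around a point $x^0$ there is $l\neq k$ such that the box is at distance more than $3a$ from $\Pi_k\cup\Pi_l$. Near $L_i$ we split $P_k^{\rm in}$ in the same way in the variable $y$, with $l\neq i,k$ and boxes disjoint from $\Pi_k\cup\Pi_l$. For these inner pieces all functions below are taken independent of $x_i$.

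Each piece is a $C^2$ limit of sums of products $A_0P_0$. Here $A_0$ does not depend on $x_k$, $P_0$ does not depend on $x_l$, and each is supported over the box in its remaining variables. So it suffices to produce the field $A_0B_0e_k$, where $B_0=\partial_kP_0$. Let $w\in C_c^\infty((\pi/8,3\pi/8))$ have mean one on $\T$. Take points $p\in\Lambda\subset L_k$ and $p'\in\Lambda'\subset L_l$ in $\frac\pi2\Z^{19}$, and put
\[
\psi(x)=\psi_1(x)+\psi_1(-x),\qquad\psi_1(x)=A_0(x+p)w(x_k)+B_0(x+p')w(x_l).
\]
The factor $w(x_k)$ keeps the first summand at distance $\pi/8$ from $Z_{jm}$ if $k\notin\{j,m\}$. The remaining part of $Z$ is $\Pi_k-p$. The second summand is similar. So $\psi$ is supported outside $Z$. For an outer piece it vanishes within distance $3a$ of $Z$, so that $A=B=0$ within distance $3a$ of $L$. For an inner piece it is supported within distance $\eta$ of $Z_{ik}\cup Z_{il}$. Then the fields do not depend on $x_i$, and they vanish within distance $3a$ of $L\setminus L_i$.

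Since $B_0$ has mean zero in $x_k$, we have $A(x)=A_0(x)+A_0(2p-x)$. Consider only the coordinates other than $k,l$, and other than $i$ for an inner piece. In these coordinates $A$ is supported near $x^0$ and $2p-x^0$, while $B-B_0$ is supported near
\[
2p'-x^0,\qquad x^0+p'-p,\qquad p+p'-x^0 .
\]
We have $2p-x^0\neq x^0\neq2p'-x^0$. For an outer piece this is because $x^0\notin\Pi_k\cup\Pi_l$, and for an inner piece because $|S_{ik}|=|S_{il}|=9$. Also $p\not\equiv p'$ modulo $\pi$, because $|S_{kl}|=9$. The only coincidences still possible are $p'=2x^0-p$ and $p'=3p-2x^0$. We avoid them by the choice of $\Lambda'$, whichever its direction. Hence $AB=A_0B_0$ if the box is small enough, and finitely many such boxes suffice by compactness. It remains to take $v=e_k$ and to average over $v'=\pm e_l$.
\end{proof}

We now compute the mean effect of the waves. Fix $(x,z,\theta)$. Let $U(t)$ be the $2\pi$-periodic solution of $U_t+h_0U=J$, and let $Y$ be its primitive of mean zero. The gradients $\nabla U$, $\nabla Y$ are taken in $x$ \emph{with the value of $h_0$ frozen}. In this section $\av\cdot$ is the mean in $t$, and $\|\cdot\|$ is the supremum in $t$. With $\cQ(X,X')=\tr X\tr X'-\tr(XX')$, set
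\[
\cF=\av{Y\cdot\nabla J-HU},\qquad\Sigma=\av{\cQ(\nabla U,\nabla U)},
\]
\[
\cE_1=\|U\|(\|U\|+\|Y\|),\qquad\cE_2=\|U\|(\|U\|+\|\nabla Y\|).
\]
Here $\cF$ will be the mean force and $\Sigma$ the mean source in \eqref{e:e}. The quantities $\cE_1,\cE_2$ will bound the errors caused by the Lipschitz variation of the friction.

\begin{lemma}\label{l:mean}
Given $\kappa$ and $C_0$, the waves can be chosen so that $H,J$ do not depend on $x_i$ within distance $3a$ of $L_i$, and so that for some $c>0$ and all labels
\begin{align}
\cF\cdot\nabla q+C_0\cE_1&\leq-cq&&\text{on }\{0<q\leq2R\},\label{e:in}\\
\Sigma-C_0\cE_2&\geq c&&\text{on }\{q\geq R\}.\label{e:out}
\end{align}
\end{lemma}

\begin{proof}
The fields present at a given label have different frequencies, so their contributions to $\cF$ and $\Sigma$ add. First take one trap wave for each $i$ and each bump $\alpha$. A field $J=\hat J(x)\cos(\omega t-\ell\cdot z)$ has
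\[
\av{Y\cdot\nabla J}=-\frac{\hat J\cdot\nabla\hat J}{2(\omega^2+h_0^2)} .
\]
By \eqref{e:trap}, the trap waves alone give $\cF=-\lambda_0y+O(d^2)$ with a coefficient $\lambda_0\geq c$, and $\cE_1=O(d^2)$. So they satisfy \eqref{e:in} for $d\leq b$, with some $b>0$. Let $F$ be given by Lemma \ref{l:F} for this $b$.

Next consider a drift wave \eqref{e:drift} with $\omega\to\infty$, omitting the factor $\tilde\alpha$. Then
\[
U=\omega^{-1}(-Av\sin\Psi+Bv'\cos\Psi)+O(d\,\omega^{-2}),\qquad Y=-\omega^{-2}J+O(d\,\omega^{-3}).
\]
Since $(v+v')\cdot J=H$, differentiating the phase gives $Y\cdot\nabla J=-HU+O(d\,\omega^{-2})$. Thus
\[
\cF=\omega^{-1}AB\,(v-v')+O(d\,\omega^{-2}).
\]
Write $\nabla U=X_1+X_2$, where the derivative falls on the phase in $X_1$ and on the amplitudes in $X_2$. The matrix $X_1=-J\otimes(v+v')+O(\omega^{-1})$ has rank at most one, so $\cQ(X_1,X_1)=0$. The matrix $X_2=\omega^{-1}(-\sin\Psi\;v\otimes\nabla A+\cos\Psi\;v'\otimes\nabla B)+O(\omega^{-2})$ is traceless. Hence, up to $O(\omega^{-2})$,
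\[
\Sigma=-2\av{\tr(X_1X_2)}=\omega^{-1}(A\,v\cdot\nabla B-B\,v'\cdot\nabla A)=\omega^{-1}\dv\big(AB\,(v-v')\big).
\]
Also $\|U\|+\|Y\|\lesssim d/\omega$ and $\|\nabla Y\|\lesssim1/\omega$.

Take one drift wave for each term of $\tilde F$ and each bump $\alpha$, with frequencies $N+1,N+2,\dots$. Multiply the fields of the trap waves by $(\e_1/N)^{1/2}$. Then the drift waves contribute
\[
\sum_{\alpha,\gamma}\tilde\alpha(\gamma\theta)^2\,\gamma_*\tilde F+O(d/N)\quad\text{to }N\cF,\qquad
\sum_{\alpha,\gamma}\tilde\alpha(\gamma\theta)^2\dv(\gamma_*\tilde F)+O(1/N)\quad\text{to }N\Sigma .
\]
They change $N\cE_1$ by $O(dN^{-1/2})$ and $N\cE_2$ by $O(N^{-1/2})$. The sum of the weights $\tilde\alpha(\gamma\theta)^2$ lies between two positive constants. Each image $\gamma_*F$ has properties (a) and (b) of Lemma \ref{l:F}, because $q$ is invariant.

Choose $\e_1$ so small that the strict inequalities for $F$ dominate the trap waves on $\{q\geq R\}$ and on $\{d\geq b,\ q\leq2R\}$. On $\{d\leq b\}$ the trap waves give $-c\e_1q$, and $F$ has the right sign. Next choose $\tilde F$ close to $F$ in $C^1$. Both vanish on $L$, so $|\tilde F-F|\ll\e_1d$. Finally take $N$ large.
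\end{proof}

\subsection{Motion of a single particle}
Let $\xi_k(x)$ be a smooth field of the form (cutoff of $d$) times $v$ near $L_k$. It equals $v$ within distance $a/2$ of $L_k$ and vanishes beyond distance $a$. We consider $\Gamma$-invariant densities $\rho_0$ of mass at most twice that of $\mu_0$, and velocities $u_0=\sum s_k^0\xi_k$ with $|s_k^0|\leq2$. The kernel \eqref{e:full} is invariant under the linear parts of $\Gamma$, so the symmetry persists. The label components of $u$ remain zero. Recall that $h=\phi*\rho$ and $j=\phi*(\rho u)$.

\begin{lemma}\label{l:particle}
One can fix $\kappa$, the waves, $\delta$ and $\lambda>0$ so that the following holds. Suppose that on a time interval $[0,t_1]$
\begin{equation}\label{e:close}
|h-h_0-\delta H|_\infty+|j-j_0-\delta J|_{C^1}\leq\delta^3,\qquad|j^\perp|\leq\mathfrak m(t)\ \text{ for }x\in L,\qquad\int\mathfrak m\,dt\leq\delta .
\end{equation}
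Then, with constants independent of $t_1$:
\begin{itemize}
\item[(a)] $|\nabla u|_\infty\leq C$.
\item[(b)] A particle with $q\leq R$ at time $t_0$ stays in $\{q<2R\}$, and
\[
d(t)\lesssim e^{-2\lambda(t-t_0)}(d+|u^\perp|)(t_0)+\int_{t_0}^te^{-2\lambda(t-t')}\mathfrak m(t')\,dt' .
\]
\item[(c)] A particle which stays in $\{q\geq R\}$ during $[0,t]$ has $\rho(t)\lesssim e^{-2\lambda t}\rho(0)$.
\end{itemize}
\end{lemma}

\begin{proof}
The constant $\delta$ is chosen last. We write $O_0$ for bounds whose constants depend only on $\kappa\phi_0$. These determine the $C_0$ with which Lemma \ref{l:mean} is applied. Other $O$-constants may depend on the waves but not on $\delta$. For small $\delta$ we have $|\nabla h|=O_0(1)$.

(a) The matrix $\mathsf B=\nabla u$ solves
\begin{equation}\label{e:ric}
\dot{\mathsf B}+\mathsf B^2+h\mathsf B=\nabla j-u\otimes\nabla h .
\end{equation}
Here $h\geq c\kappa$, the right-hand side is at most $C\kappa$, and $|\mathsf B(0)|\leq C$, with $c\leq1$ and $C$ independent of $\kappa$. So the ball $|\mathsf B|\leq2C/c$ is invariant if $\kappa$ is large. We fix such a $\kappa$, with $h_0\geq2$.

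For the other two parts put $W=u-\delta U$. We claim that along every path
\begin{equation}\label{e:W}
|W_k|=O(\delta^2+\delta e^{-t})\qquad\text{whenever }\dist(x,L_k)\geq3a .
\end{equation}
Assume, by continuity, that $|u_k|\leq\delta^{2/3}$ at such times, for all $k$. Within distance $3a$ of $L_i$ the functions $h_0,J$ do not depend on $x_i$. Therefore $\dot U=U_t+O(\delta^{2/3})$ everywhere. By Lemma \ref{l:base}, $\frac d{dt}|W_k|\leq-|W_k|+O(\delta^{5/3})$ when $\dist(x,L_k)>2a$. A particle starting in this region has $W_k(0)=O(\delta)$. A particle needs time $\gtrsim\delta^{-2/3}$ to move from distance $2a$ to distance $3a$. So $u_k=O(\delta)$ at the times in question, which closes the argument. Repeating it with $O(\delta)$ in place of $\delta^{2/3}$ gives \eqref{e:W}.

(b) Let the particle be in $\{q\leq2R\}$ near $L_i$, and put $w=W^\perp$. We have $J,U,Y=O(d)$ and $j_0^\perp=0$. So \eqref{e:close} gives $j^\perp=\delta J^\perp+O(\delta^3d+\mathfrak m)$. Let $\cR$ denote any term of size
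\[
O\big(\delta|w|+\delta^3d+\delta^2e^{-t}d+\mathfrak m\big).
\]
In derivatives along the path the component $u_i$ matters only where $d\geq3a$, and there \eqref{e:W} applies. We also have $|\dot h_0|=O_0(\delta\|U\|+|w|)$. The derivatives of $U$ and $Y$ with respect to the value of $h_0$ are at most $\|U\|$ and $\|Y\|$. Hence the normal components satisfy
\begin{align*}
\dot w+h_0w&=-\delta^2(U\cdot\nabla U+HU)+\delta^2O_0(\cE_1)+\cR,\\
\tfrac d{dt}(y-\delta Y)&=w-\delta^2U\cdot\nabla Y+\delta^2O_0(\cE_1)+\cR .
\end{align*}
Integration by parts in $t$ shows that the periodic function $-(U\cdot\nabla U+HU+h_0U\cdot\nabla Y)/h_0$ has mean $\cF/h_0$. Let $Y_2=O(d)$ be a periodic primitive of its oscillating part. Then $\tilde y=y-\delta Y+w/h_0-\delta^2Y_2$ satisfies
\[
\tilde y=y+O(\delta d+|w|),\qquad\dot{\tilde y}=\frac{\delta^2}{h_0}\big(\cF+O_0(\cE_1)\big)+\cR .
\]
Since $\cF,\cE_1=O(d)$ and $|\nabla q(\tilde y)-\nabla q(y)|\lesssim|\tilde y-y|/d$, inequality \eqref{e:in} gives $\frac d{dt}q(\tilde y)\leq-c\delta^2d+\cR$. Also $\frac d{dt}|w|\leq-2|w|+C\delta^2d+\cR$. For $\cL=q(\tilde y)+\delta^{1/2}|w|$ and small $\delta$ we conclude that
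\[
\dot\cL\leq-\delta^2(c'-Ce^{-t})\cL+C\mathfrak m .
\]
By \eqref{e:W}, $\cL=q(y)+O(\delta)$. So $q(y)$ never exceeds $R+O(\delta)$, and (b) follows from Gr\"onwall's inequality.

(c) Along this path $d>3a$. So $j_0=0$ and $u=\delta U+O(\delta^2+\delta e^{-t})$. Only the $x$-block of $\mathsf B$ enters \eqref{e:e}. It solves \eqref{e:ric} and vanishes initially, so it is $O(\delta)$. More precisely,
\[
\mathsf B=\delta(\nabla U+\mathsf E)+O(\delta^2+\delta e^{-t}),\qquad\dot{\mathsf E}+h_0\mathsf E=-U\otimes\nabla h,\quad\mathsf E(0)=0 .
\]
The particle moves with speed $O(\delta)$, so $|\mathsf E|+|\dot{\mathsf E}|\leq O_0(\|U\|)+O(\delta)$. Also $e=h_0+O(\delta)$. We integrate \eqref{e:e} over $[0,t]$. The term $\cQ(\nabla U,\nabla U)$ may be replaced by its mean $\Sigma$. In $\cQ(\nabla U,\mathsf E)$ we write $\nabla U=\partial_t\nabla Y$ and integrate by parts. Each step costs $O(1+\delta t)$. By \eqref{e:out},
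\[
\Big[\log\frac e\rho\Big]_0^t\geq\delta^2\int_0^t\frac{\Sigma-O_0(\cE_2)}{h_0}\,dt'-C\delta^2(1+\delta t)\geq c\delta^2t-C .
\]
This proves (c).
\end{proof}

\subsection{Completing the proof of Theorem \ref{t:conv}}
The kernel is now fixed, and constants may depend on it. We are free to decrease $\lambda$. For small $\e>0$ let $\rho_0$ be the sum of two parts. The \emph{heavy} part is $\mu(0)$, mollified in $x$ by a radial bump of radius $\e$. The \emph{light} part is the constant $\e^2$. Let $u_0=\sum s_k^0\xi_k$ with $|s^0-\mathbf1|\leq\e^{1/2}$, where $\mathbf 1=(1,\dots,1)\in\R^{19}$. These data are smooth and symmetric, and $\rho_0>0$. Define
\[
s_k(t)=\frac{\int\rho\,u\cdot\xi_k}{\int\rho|\xi_k|^2},\qquad\bar u=\sum_ks_k\xi_k,\qquad
I_1=\int\rho\,d^2,\qquad I_2=\int\rho|u-\bar u|^2 .
\]
Initially $s=s^0$, $I_1\lesssim\e^2$ and $I_2=0$. We work on a time interval on which
\begin{gather}
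|s-\mathbf1|\leq\e^{1/2}e^{-\lambda t/2},\label{e:shoot}\\
I_1+I_2\leq\e^{3/2}e^{-\lambda t},\qquad d\leq a/4\ \text{ for all heavy particles}.\label{e:boot2}
\end{gather}
We show that \eqref{e:boot2} cannot fail while \eqref{e:shoot} holds. Then we choose $s^0$ so that \eqref{e:shoot} holds forever.

\smallskip\noindent
\emph{Step 1: the fields are close to \eqref{e:ideal}.} For a heavy particle near $L_k$ we have $|u-v|\leq|u-\bar u|+|s_k-1|$. The mass average of this is $\lesssim\e^{1/2}e^{-\lambda t/2}$, which is integrable in time. So the distribution of positions and velocities stays within bounded Lipschitz distance $O(\e^{1/2})$ of $\mu(t)$ with velocity $v$. Hence $h$ and $j$ converge uniformly to \eqref{e:ideal} as $\e\to0$. The same holds for the part of $\nabla j$ which comes from the $C^1$ terms of $\phi$.

It remains to consider $\nabla c_{ik}*(\rho u_l)$. The map $\gamma_i\gamma_k$ reverses $u_i$ and $u_k$, and shifts the other $x$-coordinates by multiples of $\pi$. Therefore $c_{ik}*(\rho u_l)\equiv0$ for $l\in\{i,k\}$, and likewise for the limit. For the other $l$, the measures $\rho u_l$ and $\rho|u_l|$ are weakly close to $v_l\mu(t)$ and $|v_l|\mu(t)$, which live on $L_l$. The bounded function $\nabla c_{ik}(x-\cdot)$ is continuous outside a closed set which meets $L_l$ in finitely many points. So the integrals converge along every sequence with $\e\to0$ on which $x$ and $t$ modulo $2\pi$ converge. This is uniform convergence. Thus the first condition in \eqref{e:close} holds for small $\e$.

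\smallskip\noindent
\emph{Step 2: $|j^\perp|\lesssim I_1+I_2$ for $x\in L_i$.} The term $\kappa\phi_0$ and the trap terms for $L_i$ do not depend on $z_i,\theta_i$. Their contribution to $j$ is $\gamma_i$-equivariant and independent of these labels, so its normal part vanishes on $L_i$. For the other terms, the mass at a fixed distance from $L$ contributes $O(I_1)$. The drift terms vanish near $Z$, so they see no other mass. A trap term for $L_k$, $k\neq i$, sees in addition only the mass near $L_k$. There it is linear in the normal coordinate of the source, up to $O(d^2)$, with a $\gamma_k$-invariant coefficient. The linear part integrates to zero against $\rho\bar u$, by the symmetry $\gamma_k$. Against $\rho(u-\bar u)$ it gives $O(\sqrt{I_1I_2})$.

\smallskip\noindent
\emph{Step 3: the bound on $I_1$.} Lemma \ref{l:particle} now applies with $\mathfrak m=C\e^{3/2}e^{-\lambda t}$. By part (a) the solution stays smooth. By part (b) the heavy particles satisfy $d\lesssim\e e^{-\lambda t}$. By part (c) the light particles which have not reached $\{q\leq R\}$ by time $t/2$ have density, and hence total mass, $\lesssim\e^2e^{-\lambda t}$. The other light particles have mass at most $\e^2$, and $d(t)\lesssim e^{-\lambda t}$ for them. Altogether $I_1\lesssim\e^2e^{-\lambda t}$.

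\smallskip\noindent
\emph{Step 4: the bound on $I_2$.} Let $\tilde u=u-\bar u$, and let a star denote evaluation at a second point. By \eqref{e:locked} and Lipschitz continuity,
\begin{equation}\label{e:drag}
\phi\,|\xi_k-\xi_{k*}|\lesssim d+d_* .
\end{equation}
We have $\int\rho\,\tilde u\cdot\xi_k=0$, and $\nabla\bar u$ vanishes for $d\leq a/2$. Therefore
\[
\dot I_2=-\iint\phi\,(\tilde u-\tilde u_*)\cdot(u-u_*)\rho\rho_*+O(I_1)\leq-\frac12\iint\phi\,|\tilde u-\tilde u_*|^2\rho\rho_*+CI_1 .
\]
Consider the tube $\{d\leq a/2\}$ around one circle of $L_k$, with all labels. We have $\phi\geq\kappa/2$ when $|x-x_*|\leq\eta$. By Step 1, every section of the tube of length $\eta/4$ has mass at least $c$. So the last double integral controls the variance of $\tilde u$ in the tube. The mean of $\tilde u^\perp$ over the tube is zero, by $\gamma_k$. The mean of $\tilde u\cdot v$ is $O(I_1)$, because all circles of $L_k$ contribute equally to $\int\rho\,\tilde u\cdot\xi_k=0$. The mass outside the tubes is $O(I_1)$. Hence $\dot I_2\leq-cI_2+CI_1$, with $c$ independent of $\lambda$. Taking $\lambda<c$ we get $I_2\lesssim\e^2e^{-\lambda t}$. For small $\e$, Steps 3 and 4 improve \eqref{e:boot2}.

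\smallskip\noindent
\emph{Step 5: the choice of $s^0$.} We have
\[
\frac d{dt}\int\rho\,u\cdot\xi_k=-\frac12\iint\phi\,(u-u_*)\cdot(\xi_k-\xi_{k*})\rho\rho_*+O(I_1),\qquad\frac d{dt}\int\rho|\xi_k|^2=O(I_1).
\]
By \eqref{e:drag}, $|\dot s|\lesssim I_1^{1/2}\lesssim\e e^{-\lambda t/2}$. So $\zeta=\e^{-1/2}e^{\lambda t/2}(s-\mathbf1)$ satisfies $\dot\zeta=\frac\lambda2\zeta+O(\e^{1/2})$ as long as it has stayed in the closed unit ball. It can leave the ball only transversally, and it leaves at once if $|\zeta(0)|=1$. Suppose it left for every $s^0$. Then the exit point would depend continuously on $\zeta(0)$, and would define a retraction of the ball onto its boundary. This is impossible. So for some $s^0$ the bounds \eqref{e:shoot} and \eqref{e:boot2} hold for all time.

This solution is global and smooth, with $|\nabla u|_\infty\leq C$ and $h\geq c$. Each of the $38$ velocities $\pm e_k$ is approached by a fixed positive amount of mass. Since $\cV$ is non-increasing, $\cV(t)\geq c$. A particle located in $\{q>2R\}$ has never visited $\{q\leq R\}$, so $\rho\lesssim e^{-2\lambda t}$ on that set. This finishes the proof. \qed

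\end{document}
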